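\documentclass[a4paper]{article}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newcommand{\Oh}{\mathcal{O}}
\newcommand{\eps}{\varepsilon}
\newcommand{\IsMin}{\textnormal{\textsc{IsMin}}}
\newcommand{\Gap}{\textnormal{\textsc{Gap}}}
\newcommand{\Process}{\textnormal{\textsc{Process}}}
\DeclareMathOperator{\nxt}{next}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{Simpler and Faster Strictly In-Place Algorithms\\
for Permuting and Inverting Permutations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider two tasks concerning a permutation of $n$ elements: rearranging an
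array according to it, and replacing it with its inverse. Dudek, Gawrychowski and
Pokorski [arXiv 2021] proved that, for every $\eps>0$, both can be done
deterministically in $\Oh_\eps(n^{1+\eps})$ time with $\Oh_\eps(\log n)$ bits of
extra space. We give short, self-contained proofs of both results, with better
bounds.

We first show how to select one element from every cycle of a read-only
permutation, and hence how to permute an array, in $\Oh(n\log n)$ time with
$\Oh(\log n)$ extra bits. We then show that two simple loops invert a permutation
in $\Oh(n)$ time with $\Oh(\log n)$ extra bits, writing only values from
$\{1,\ldots,n\}$. This also answers a question of Gu\'spiel [arXiv 2019].
\end{abstract}

\section{Introduction}

To permute an array $A[1..n]$ according to a permutation $\pi$ means to move the
content of every $A[i]$ to $A[\pi(i)]$. A single cycle of $\pi$ is easily handled
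by walking around it, so the whole difficulty lies in handling each cycle exactly
once. With $n$ spare bits we could mark the visited elements. Without them, and
with $\pi$ available only through an oracle, we need a rule that singles out one
\emph{leader} on every cycle and is cheap to test. The obvious rule picks the
minimum, but testing it naively for all elements may take quadratic time.

An algorithm is \emph{strictly in-place} if it needs just $\Oh(\log n)$ bits, that
is, a constant number of indices, besides its input. Dudek, Gawrychowski and
Pokorski~\cite{DGP21} showed that such algorithms can find the leaders, and also
invert a permutation stored in an array, in $\Oh_\eps(n^{1+\eps})$ time for any
fixed $\eps>0$. Their algorithms are rather intricate, and it is natural to ask
whether this is forced by the lack of space. We show that it is not.

\subparagraph*{Previous and related work.}
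Fich, Munro and Poblete~\cite{FMP95} find the leaders in $\Oh(n\log n)$ time with
$\Oh(\log^2 n)$ bits, or with $\Oh(\log n)$ bits if an oracle for $\pi^{-1}$ is
supplied as well. The two settings correspond to electing a leader in a
unidirectional~\cite{DKR82,Peterson82} and a bidirectional~\cite{HS80} ring. Their
algorithm for the first setting works with the local minima of a cycle, the local
minima among those, and so on, and keeps a pointer for each level of this
hierarchy. Dudek et al.~\cite{DGP21} flatten the hierarchy to $\Oh(1/\eps)$ levels
by comparing each element with $n^{\Theta(\eps)}$ neighbours on its level, and
traverse it with a recursive structure of $2^{\Oh(1/\eps)}$ pointers.

For inversion, El-Zein, Munro and Robertson~\cite{EMR16} achieve $\Oh(n\log n)$
time with $\Oh(\log^2 n)$ bits by reversing each cycle at its leader. Reversal
changes the leader, so some cycles have to be cut open, tagged with simulated null
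values and repaired later. Dudek et al.\ follow the same plan, and additionally
have to handle partially repaired cycles. Gu\'spiel~\cite{Guspiel19} gave a
different strictly in-place algorithm with running time $\Oh(n^{1.5})$, and asked
whether $\Oh(n\log^c n)$ is achievable deterministically. We know of no
improvement or simplification of~\cite{DGP21}. Table~\ref{tab:bounds} lists the
bounds.

\begin{table}[h]
\centering
\begin{tabular}{|l|c|c|}
\hline
 & Permuting & Inverting\\
\hline
Fich et al.~\cite{FMP95} & $(n\log n,\ \log^2 n)$ & --\\
\hline
El-Zein et al.~\cite{EMR16} & -- & $(n\log n,\ \log^2 n)$\\
\hline
Gu\'spiel~\cite{Guspiel19} & -- & $(n^{1.5},\ \log n)$\\
\hline
Dudek et al.~\cite{DGP21} & $(n^{1+\eps},\ \log n)$ & $(n^{1+\eps},\ \log n)$\\
\hline
This work & $(n\log n,\ \log n)$ & $(n,\ \log n)$\\
\hline
\end{tabular}
\caption{Asymptotic (time, extra bits) of deterministic algorithms. The constants
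in~\cite{DGP21} depend on $\eps$.}
\label{tab:bounds}
\end{table}

\subparagraph*{Our contribution.}
We prove that, with $\Oh(\log n)$ extra bits, leaders can be reported in
$\Oh(n\log n)$ time (Theorem~\ref{thm:leaders}) and a permutation can be inverted
in $\Oh(n)$ time (Theorem~\ref{thm:invert}). The model is that of~\cite{DGP21}, so
both main theorems of that paper follow, for all $\eps>0$ at once. Neither
algorithm uses recursion or a data structure, and the proofs rely on no earlier
result.

\subparagraph*{Techniques and roadmap.}
In~\cite{FMP95,DGP21} every level of the hierarchy is defined through the one
below it, so moving along one level requires state for all lower levels. In
Section~\ref{se:leaders} we instead use the levels of Hirschberg and
Sinclair~\cite{HS80}, which refer only to $\pi$: for $L=1,2,4,\ldots$, keep the
elements that have no smaller element at distance less than $L$. From Fich et al.\
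we take the idea that a candidate climbs the levels while moving forward, so that
the leader is the element whose climb ends at the minimum. Like Dudek et al., we
recognise local minima by plain scans of $\pi$. The point of the combination is
that one can move along a level without knowing anything about the other levels,
and that two such moves go far enough to test membership in the next one.

In Section~\ref{se:invert} we invert a permutation without electing leaders. We
delete $1,2,\ldots,n$ from their cycles, recording for each element its successor
at the time of deletion. Then we put the elements back in the opposite order, each
on the other side of its recorded neighbour. The ingredients are classical. The
record is the sequence of swaps of the Fisher--Yates
shuffle~\cite{Durstenfeld64}, and the reinsertion is the ``inside-out'' form of
that shuffle. Myrvold and Ruskey~\cite{MR01} compute such a sequence in linear time
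with the help of a second array holding the inverse. Our observation is that
computing it is a nearest larger values problem (see~\cite{BSV93}) along the
cycles, and that the folklore pointer-jumping method for that problem, run in the
order of increasing values, can overwrite $\pi$ as it goes.

\section{Preliminaries}

Let $\pi$ be a permutation of $[n]=\{1,\ldots,n\}$, where $n$ is known, and write
$\pi^d$ for its $d$-th power. Negative powers appear only in the analysis. For
$d>0$, an algorithm evaluates $\pi^d(x)$ in $\Oh(d)$ time by walking from $x$.
A \emph{word} has $\Oh(\log n)$ bits, and words are added and compared in constant
time. Logarithms are binary.

When looking for leaders, we can only evaluate $\pi$, in constant time per call,
and we must report exactly one element of every cycle. When inverting, we get an
array $P[1..n]$ with $P[i]=\pi(i)$ and must end with $P[i]=\pi^{-1}(i)$ for all
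$i$. The entries of $P$ may be overwritten, but only with values from $[n]$. In
particular, there are no sign bits to borrow.

\section{Leader election without recursion}\label{se:leaders}

We call a procedure $\Process(i)$ for $i=1,2,\ldots,n$. It only walks forward from
$i$, so for the analysis we fix one cycle $C$ of $\pi$, with length $\ell$ and
minimum $m$.

\begin{definition}
For an integer $L\ge1$, let
\[
E_L=\{x\in C : x\le\pi^j(x)\text{ whenever }-L<j<L\}.
\]
The \emph{gap} $g_L(x)$ of $x\in E_L$ is the least $d>0$ with $\pi^d(x)\in E_L$,
and we write $\pi_L(x)=\pi^{g_L(x)}(x)$.
\end{definition}

Clearly $E_1=C$ and $m\in E_{2L}\subseteq E_L$, and $E_L=\{m\}$ for $L\ge\ell$. The
map $\pi_L$ is a cyclic permutation of $E_L$, and the gaps of the elements of
$E_L$ sum to $\ell$.

\begin{observation}\label{obs:sparse}
If $L\le\ell$, then $g_L(x)\ge L$ for every $x\in E_L$.
\end{observation}
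\begin{proof}
If $g_L(x)<L$, then each of $x$ and $\pi_L(x)$ is at most the other. So they are
equal, which gives $g_L(x)=\ell\ge L$, a contradiction.
\end{proof}

We cannot look backwards from an element, but we can test it if we hold a pointer
far enough behind it. For $d\ge L$, the procedure $\IsMin(x,d,L)$ decides whether
$\pi^d(x)\in E_L$. It computes $\pi^d(x)$, and then walks from $x$ once more,
comparing this value with $\pi^j(x)$ for $d-L<j<d+L$. This takes $\Oh(d)$ time and
$\Oh(1)$ words.

To move along $E_L$, Algorithm~\ref{alg:gap} splits the walk into blocks of length
$L$ and tests only the minimum of each block, a trick known from non-maximum
suppression in image processing~\cite{NG06}.

\begin{algorithm}[h]
\begin{algorithmic}[1]
\Function{Gap}{$x,L$}
  \State $y\gets x$
  \For{$s=0,L,2L,\ldots$} \Comment{Here $y=\pi^s(x)$.}
    \State find $j\in\{L,\ldots,2L-1\}$ minimising $\pi^j(y)$, in one walk from $y$
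    \If{$\IsMin(y,j,L)$} \Return $s+j$ \EndIf
    \State $y\gets\pi^L(y)$
  \EndFor
\EndFunction
\end{algorithmic}
\caption{Finds the distance from $x\in E_L$ to the next element of $E_L$.}
\label{alg:gap}
\end{algorithm}

\begin{lemma}\label{le:gap}
If $L\le\ell$ and $x\in E_L$, then $\Gap(x,L)$ returns $g_L(x)$ in $\Oh(g_L(x))$
time.
\end{lemma}
\begin{proof}
One iteration takes $\Oh(L)$ time and inspects the block of elements $\pi^d(x)$
with $s+L\le d<s+2L$. These $L$ elements are distinct and lie at distance less than
$L$ from one another, so only the smallest can belong to $E_L$. Hence the iteration
finds the element of $E_L$ in its block if there is one. The blocks cover all
$d\ge L$ in increasing order, and $g_L(x)\ge L$ by Observation~\ref{obs:sparse}. So
the procedure returns $g_L(x)$, after $\lfloor g_L(x)/L\rfloor$ iterations.
\end{proof}

The leader test is Algorithm~\ref{alg:process}. We refer to the iteration of its
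loop with a given value of $L$ as \emph{round $L$}. In this round we make two steps
along $E_L$, and continue only if we have landed in $E_{2L}$. For example, on the
cycle $(1\;5\;3\;7\;2\;6\;4\;8)$ we have $E_2=\{1,3,2,4\}$, $E_4=\{1,2\}$ and
$E_8=\{1\}$. The call $\Process(3)$ enters rounds $1,2,4,8$ with $x=3,2,1,1$,
respectively, and reports $3$.

\begin{algorithm}[h]
\begin{algorithmic}[1]
\Function{Process}{$i$}
  \State $x\gets i$
  \For{$L=1,2,4,8,\ldots$}
    \State $d\gets\Gap(x,L)$
    \If{$\pi^d(x)=x$} report $i$ as a leader and \Return \label{li:report} \EndIf
    \State $d\gets d+\Gap(\pi^d(x),L)$ \Comment{Now $\pi^d(x)=\pi_L^2(x)$.}
    \If{\textbf{not} $\IsMin(x,d,2L)$} \Return \label{li:test} \EndIf
    \State $x\gets\pi^d(x)$
  \EndFor
\EndFunction
\end{algorithmic}
\caption{The leader test.}
\label{alg:process}
\end{algorithm}

Let $T$ be the least number among $1,2,4,\ldots$ with $E_T=\{m\}$. Then $T\le\ell$.
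Indeed, if $T>1$, then $|E_{T/2}|\ge2$. This forces $T/2<\ell$, so by
Observation~\ref{obs:sparse} the length $\ell$ is a sum of two or more gaps, each
at least $T/2$. Thus Observation~\ref{obs:sparse} and Lemma~\ref{le:gap} apply to
all $L\le T$.

\begin{lemma}\label{le:bijection}
Let $L\in\{1,2,4,\ldots,T\}$, and consider the calls $\Process(i)$ with $i\in C$
that enter round $L$. Each of them enters it with $x\in E_L$, and every $x\in E_L$
occurs in exactly one of them.
\end{lemma}
\begin{proof}
For $L=1$ we have $x=i$ and $E_1=C$. Assume the claim for some $L<T$, and take the
call that enters round $L$ with a given $x\in E_L$. Since $|E_L|\ge2$, we have
$\pi_L(x)\ne x$, and the call does not stop in line~\ref{li:report}. In
line~\ref{li:test} the number $d$ is a sum of two gaps, so $d\ge2L$, as $\IsMin$
requires. Therefore the call enters round $2L$ if and only if
$\pi_L^2(x)\in E_{2L}$, and then $\pi_L^2(x)$ is its new value of $x$. As $\pi_L^2$
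is a bijection of $E_L$ and $E_{2L}\subseteq E_L$, the claim holds for $2L$.
\end{proof}

\begin{theorem}\label{thm:leaders}
Given oracle access to a permutation $\pi$ of $[n]$, one can deterministically
report exactly one element of each of its cycles in $\Oh(n\log n)$ time with
$\Oh(\log n)$ bits of extra space.
\end{theorem}
\begin{proof}
By Lemma~\ref{le:bijection}, exactly one call with $i\in C$ enters round $T$. It
has $x=m=\pi_T(m)$, so it reports $i$ and stops. Nothing is reported in a round
$L<T$, because then $\pi_L$ has no fixed point.

By Lemma~\ref{le:gap}, a call that enters round $L$ with $x$ spends
$\Oh(g_L(x)+g_L(\pi_L(x)))$ time in it. By Lemma~\ref{le:bijection}, the total time
of round $L$ over all $i\in C$ is therefore at most proportional to
\[
\sum_{x\in E_L}\bigl(g_L(x)+g_L(\pi_L(x))\bigr)=2\ell .
\]
There are $1+\log T\le1+\log n$ rounds, and the lengths of all cycles sum to $n$,
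which gives the time bound. The three procedures are not recursive, and each stores
a constant number of integers of magnitude $\Oh(n)$.
\end{proof}

\begin{corollary}
An array $A[1..n]$ can be permuted according to $\pi$ within the same bounds.
\end{corollary}
\begin{proof}
When $i$ is reported, swap $A[i]$ with $A[j]$ for $j=\pi(i),\pi^2(i),\ldots$ until
$j=i$. This moves every value on the cycle of $i$ one step forward.
\end{proof}

\section{Inverting permutation in linear time}\label{se:invert}

The entire procedure is Algorithm~\ref{alg:invert}. Its first loop computes the
following function.

\begin{definition}
For $i\in[n]$, let $\nxt(i)$ be the first element of the sequence
$\pi(i),\pi^2(i),\ldots$ that is at least $i$. It exists because the sequence
contains $i$.
\end{definition}

\begin{algorithm}[h]
\begin{algorithmic}[1]
\For{$i=1,2,\ldots,n$}
  \While{$P[i]<i$} $P[i]\gets P[P[i]]$ \label{li:jump} \EndWhile
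\EndFor
\For{$i=n,n-1,\ldots,1$}
  \State $j\gets P[i]$;\quad $P[i]\gets P[j]$;\quad $P[j]\gets i$ \label{li:insert}
\EndFor
\end{algorithmic}
\caption{Replaces the permutation stored in $P$ with its inverse.}
\label{alg:invert}
\end{algorithm}

For the cycle from the previous example, $P$ is initially $[5,6,7,8,3,4,2,1]$. The
first loop turns it into $[5,6,7,8,7,8,8,8]$, and the second into
$[8,7,5,6,1,2,3,4]$. We call an execution of the assignment in line~\ref{li:jump} a
\emph{jump}.

\begin{lemma}\label{le:first}
The first loop ends with $P[i]=\nxt(i)$ for all $i$, and makes at most $n$ jumps in
total.
\end{lemma}
\begin{proof}
Iteration $i$ writes only to $P[i]$. So, by induction, it starts with $P[i]=\pi(i)$
and with $P[x]=\nxt(x)$ for all $x<i$. Write $x_t=\pi^t(i)$, and let $k\ge1$ be the
least index with $x_k\ge i$. Then $x_k=\nxt(i)$, and $x_1,\ldots,x_k$ are distinct.
The while loop maintains the invariant
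\[
P[i]=x_t\quad\text{for some }t\in[k]\text{ such that }x_t=\max\{x_1,\ldots,x_t\}.
\]
It holds initially with $t=1$. If $t<k$, then $x_t<i$, and we jump from $x_t$ to
$P[x_t]=\nxt(x_t)$. Since $x_k\ge i>x_t$, this is the first of
$x_{t+1},\ldots,x_k$ that exceeds $x_t$, so the invariant holds with a larger $t$.
Once $t=k$, the while loop stops with $P[i]=\nxt(i)$.

Charge a jump from $x_t$ to the element $x_t$. By the invariant,
$x_1,\ldots,x_{t-1}$ are smaller than $x_t$, while $x_0=i$ is larger. So $i$ is the
first element larger than $x_t$ that we meet when walking backwards from $x_t$
along $\pi$. Hence an element determines the only iteration in which it can be
charged. Within that iteration $P[i]$ strictly increases, so every element is
charged at most once.
\end{proof}

\begin{lemma}\label{le:second}
If the second loop starts with $P[i]=\nxt(i)$ for all $i$, then it ends with
$P[i]=\pi^{-1}(i)$ for all $i$.
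\end{lemma}
\begin{proof}
Let $\sigma_i$ be the permutation of $\{i,\ldots,n\}$ obtained by erasing the
elements smaller than $i$ from the cycles of $\pi$ and reversing these cycles. Thus
$\sigma_{n+1}$ is empty and $\sigma_1=\pi^{-1}$. We show by downward induction that
after iteration $i$ the part $P[i..n]$ stores $\sigma_i$, and $P[1..i-1]$ has not
been changed by the second loop.

Iteration $i$ starts with $\sigma_{i+1}$ in $P[i+1..n]$ and reads $j=\nxt(i)\ge i$.
After the elements smaller than $i$ are erased, $j$ directly follows $i$. So after
the reversal it directly precedes $i$, that is, $\sigma_i(j)=i$. If $j=i$, then
$\sigma_i$ is $\sigma_{i+1}$ extended by the fixed point $i$, and
line~\ref{li:insert} leaves $P[i]=i$. If $j>i$, then $\sigma_i$ arises from
$\sigma_{i+1}$ by inserting $i$ right after $j$ on its cycle. This means that
$\sigma_i(i)=\sigma_{i+1}(j)$ and $\sigma_i(j)=i$, with all other values unchanged,
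which is exactly the update in line~\ref{li:insert}.
\end{proof}

\begin{theorem}\label{thm:invert}
A permutation of $[n]$ stored in an array can be deterministically replaced with
its inverse in $\Oh(n)$ time with $\Oh(\log n)$ bits of extra space, writing only
values from $[n]$ to the array.
\end{theorem}
\begin{proof}
By Lemmas~\ref{le:first} and~\ref{le:second}, Algorithm~\ref{alg:invert} is correct
and takes $\Oh(n)$ time. Its only variables are $i$ and $j$, and every value it
writes is an index or a copy of an entry of $P$.
\end{proof}

\begin{thebibliography}{10}

\bibitem{BSV93}
Omer Berkman, Baruch Schieber, and Uzi Vishkin.
\newblock Optimal doubly logarithmic parallel algorithms based on finding all
nearest smaller values.
\newblock {\em J. Algorithms}, 14(3):344--370, 1993.

\bibitem{DKR82}
Danny Dolev, Maria~M. Klawe, and Michael Rodeh.
\newblock An $O(n\log n)$ unidirectional distributed algorithm for extrema finding
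in a circle.
\newblock {\em J. Algorithms}, 3(3):245--260, 1982.

\bibitem{DGP21}
Bart{\l}omiej Dudek, Pawe{\l} Gawrychowski, and Karol Pokorski.
\newblock Strictly in-place algorithms for permuting and inverting permutations.
\newblock {\em CoRR}, abs/2101.03978, 2021.

\bibitem{Durstenfeld64}
Richard Durstenfeld.
\newblock Algorithm 235: Random permutation.
\newblock {\em Commun. ACM}, 7(7):420, 1964.

\bibitem{EMR16}
Hicham El-Zein, J.~Ian Munro, and Matthew Robertson.
\newblock Raising permutations to powers in place.
\newblock In {\em 27th ISAAC}, volume~64 of {\em LIPIcs}, pages 29:1--29:12, 2016.

\bibitem{FMP95}
Faith~E. Fich, J.~Ian Munro, and Patricio~V. Poblete.
\newblock Permuting in place.
\newblock {\em SIAM J. Comput.}, 24(2):266--278, 1995.

\bibitem{Guspiel19}
Grzegorz Gu\'spiel.
\newblock An in-place, subquadratic algorithm for permutation inversion.
\newblock {\em CoRR}, abs/1901.01926, 2019.

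\bibitem{HS80}
Daniel~S. Hirschberg and James~B. Sinclair.
\newblock Decentralized extrema-finding in circular configurations of processors.
\newblock {\em Commun. ACM}, 23(11):627--628, 1980.

\bibitem{MR01}
Wendy Myrvold and Frank Ruskey.
\newblock Ranking and unranking permutations in linear time.
\newblock {\em Inf. Process. Lett.}, 79(6):281--284, 2001.

\bibitem{NG06}
Alexander Neubeck and Luc Van~Gool.
\newblock Efficient non-maximum suppression.
\newblock In {\em 18th ICPR}, volume~3, pages 850--855, 2006.

\bibitem{Peterson82}
Gary~L. Peterson.
\newblock An $O(n\log n)$ unidirectional algorithm for the circular extrema problem.
\newblock {\em ACM Trans. Program. Lang. Syst.}, 4(4):758--762, 1982.

\end{thebibliography}

\end{document}
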